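\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Crlr}[Thm]{Corollary}
\newtheorem{SolThm}[Thm]{Solvable extension theorem}
\newtheorem{VolThm}[Thm]{Volume form theorem}
\newtheorem{MotThm}[Thm]{Motivic theorem}
\newtheorem*{Conj}{Conjecture}
\newtheorem*{Rem}{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\G{\mathbb{G}_m}
\def\U{\mathcal{U}}
\def\E{\mathcal{E}}
\def\Br{\operatorname{Br}}
\def\Gal{\operatorname{Gal}}
\def\Pic{\operatorname{Pic}}
\def\CH{\operatorname{CH}}
\def\End{\operatorname{End}}
\def\eps{\overline{\epsilon}}

\title{Severi-Brauer varieties and units of permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

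\maketitle

\begin{abstract}
Amitsur's conjecture predicts that Severi-Brauer varieties of equal dimension which generate the same subgroup of the Brauer group are birational. It is open for division algebras of prime power degree $p^r$, and we do not settle it here. We prove three results for $p$ odd, under mild further conditions on $p$.

First, the conjecture holds when the Galois group of the normal closure of a maximal subfield is $p$-solvable and has no element of order greater than $2$ dividing $p-1$. Second, the conjecture becomes false if the birational map must preserve the volume form attached to a maximal subfield: for solvable subfields of prime degree, it then holds exactly in the cyclic and dihedral cases. Third, with no hypothesis on subfields, the conjecture holds for integral Chow motives: the two varieties have smooth projective birational models with isomorphic motives.
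\end{abstract}

\section{Introduction}

Throughout, $F$ is a field with separable closure $F_s$ and absolute Galois group $\Gamma$. The Severi-Brauer variety of a central simple $F$-algebra $A$ of degree $n$ is denoted $V(A)$. For $l$ prime to $n$, we write $A^l$ for the algebra of degree $n$ with Brauer class $l[A]$. Our subject is the following problem.

\begin{Conj}[Amitsur \cite{Am}]
Let $A$ and $B$ be central simple $F$-algebras of the same degree. Then $V(A)$ and $V(B)$ are birational if and only if $[A]$ and $[B]$ generate the same subgroup of $\Br(F)$.
\end{Conj}

The condition is necessary by \cite{Am}. Following Krashen \cite{Kr1}, we say that $(A,l)$ \emph{is true} when $V(A)$ is birational to $V(A^l)$. The conjecture is known when $A$ is not a division algebra, and when $A$ has a Galois maximal subfield with solvable group (\cite{Am}, \cite{Roq}). Tregub \cite{Tr} proved that $(A,2)$ is true for every algebra of odd degree. Krashen treated dihedral subfields in \cite{Kr1} and gave reduction theorems in \cite{Kr2}. Koll\'ar \cite{Ko} proved the conjecture whenever $n$ is not a prime power; see also \cite{Fl}. What remains is the case of division algebras of degree $n=p^r$. From now on $p$ is an odd prime.

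\begin{Def}
The \emph{group} of a finite separable extension $K/F$ is the Galois group of its normal closure. A finite group is \emph{$p$-solvable} if each composition factor has order $p$ or order prime to $p$. We call $p$ a \emph{Wieferich prime} if $2^{p-1}\equiv 1 \pmod{p^2}$.
\end{Def}

\begin{Def}
For a divisor $e$ of $p-1$, put $e^*=e/\gcd(e,2)$. For $n=p^r$, let $\U(n,e)$ be the subgroup of order $(p-1)/e^*$ of the cyclic group $(\Z/n\Z)^*$.
\end{Def}

Our first result gives new cases of the conjecture itself.

\begin{SolThm}\label{solvable}
Let $A$ have degree $n=p^r$ and a separable maximal subfield $K$ whose group $G$ is $p$-solvable. Put $e=\gcd(\exp G,\,p-1)$. Then $(A,l)$ is true for all $l\in\U(n,e)$.
\end{SolThm}

The proof is in section \ref{sec:solvable}.

\begin{Crlr}\label{solvable cor}
In this situation, suppose that $G$ has no element whose order divides $p-1$ and exceeds $2$. Suppose also that $A$ has exponent $p$, or that $p$ is not a Wieferich prime. Then the conjecture holds for $A$.
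\end{Crlr}
\begin{proof}
Here $e\le 2$, so $\U(n,e)$ has order $p-1$ and maps onto $(\Z/p\Z)^*$. This suffices in exponent $p$. If $p$ is not a Wieferich prime, then $\U(n,e)$ and $2$ generate $(\Z/n\Z)^*$, and Tregub's theorem finishes the proof.
\end{proof}

\begin{Rem}
For $r=1$, theorem \ref{solvable} is the semidirect product theorem of \cite{Kr1}, with its group of exponents computed explicitly (lemma \ref{units}). For $r\ge 2$ it applies to fields $K$ which are not Galois and have no intermediate fields, so that Roquette's induction cannot start. An example is $G=\mathbb{F}_{p^2}\rtimes \Z/m\Z$, with $m\geq 3$ dividing $p+1$.
\end{Rem}

We next ask how far constructions of this kind can go. A separable maximal subfield $K\subset A$ determines $n$ coordinate hyperplanes in $V(A)_{F_s}\cong\mathbb{P}^{n-1}$. Their complement descends to an open subvariety $X(A,K)\subset V(A)$. Over $F_s$ it carries the form
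$$\omega=d\log(x_1/x_n)\wedge\cdots\wedge d\log(x_{n-1}/x_n),$$
which is well defined up to sign.

\begin{Def}
A birational map $\phi:X(A,K)\dashrightarrow X(B,K')$ over $F$ is \emph{volume preserving} if $\phi^*\omega'=c\,\omega$ for some $c\in F_s^*$, where $\omega'$ is the form on the target.
\end{Def}

Birational monomial maps have this property, but volume preserving maps need not be monomial and may contract divisors. See \cite{CK} for the general notion.

\begin{VolThm}\label{volume}
Let $A$ be a division algebra of degree $p$, and $K$ a separable maximal subfield with group $G$. Let $P$ be a Sylow $p$-subgroup of $G$, and put $m=[N_G(P):P]$. Let $B$ be an algebra of degree $p$ with a separable maximal subfield $K'$.
\begin{enumerate}
\item If there is a volume preserving birational map $X(A,K)\dashrightarrow X(B,K')$, then $B\cong A^l$ for some $l\in\U(p,m)$.
\item If $G$ is solvable or $G=S_p$, then for every $l\in\U(p,m)$ there is such a map $X(A,K)\dashrightarrow X(A^l,K)$.
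\end{enumerate}
\end{VolThm}

This is proved in section \ref{sec:volume}. It shows that in prime degree the theorem of \cite{Kr1} is optimal among all volume preserving maps.

\begin{Crlr}
If $G$ is solvable, then $X(A,K)$ has a volume preserving birational map to every $X(A^l,K)$ if and only if $G$ is cyclic or dihedral. If $G=S_p$, such a map exists only for $l\equiv\pm1 \pmod p$.
\end{Crlr}
\begin{proof}
We have $\U(p,m)=(\Z/p\Z)^*$ exactly when $m\le2$. A solvable transitive group of degree $p$ has the form $P\rtimes\Z/m\Z$. For $S_p$ we have $m=p-1$, and $\U(p,p-1)=\{\pm1\}$.
\end{proof}

\begin{Rem}
Take $p\ge5$ and $K=\Q(\sqrt[p]{2})$. Let $A$ have invariants $1/p$ and $-1/p$ at two primes inert in $K$, and no other ramification. Then $X(A,K)$ and $X(A^2,K)$ are birational, but no birational map between them preserves volume. The obstruction depends on $K$, so it does not contradict Amitsur's conjecture. Indeed this $A$ also has cyclic maximal subfields, as does every division algebra of degree $5$ by \cite{BV}.
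\end{Rem}

Our last result needs no hypothesis on subfields. Karpenko \cite[Criterion 7.1]{Ka} showed that the Severi-Brauer varieties of two division algebras have isomorphic integral Chow motives only when the algebras are isomorphic or opposite. One might hope to turn this into a birational obstruction. However, the difference can disappear after blowing up finitely many points.

\begin{MotThm}\label{motivic}
Let $A$ be a division algebra of degree $n=p^r$, with $p\neq\operatorname{char}F$. There is a finite \'etale $F$-scheme $Z$, which embeds in every $V(A^l)$, with the following property. If $l^{p-1}\equiv1\pmod n$, then the blow-ups of $V(A)$ and of $V(A^l)$ along $Z$ have isomorphic Chow motives with integer coefficients.
\end{MotThm}

The proof is in section \ref{sec:motivic}. For $r=1$ the congruence holds for all $l$ prime to $p$.

\begin{Crlr}
Let $A$ and $B$ have the same degree $n$, prime to the characteristic, and generate the same subgroup of $\Br(F)$. Suppose that $n$ is not a power of $2$ or a higher power of a Wieferich prime. Then $V(A)$ and $V(B)$ have smooth projective birational models with isomorphic integral Chow motives.
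\end{Crlr}
\begin{proof}
By \cite{Roq} and \cite{Ko}, the varieties are birational unless $A$ is a division algebra of degree $p^r$. In that case $B\cong A^{2^jl}$ with $j\geq 0$ and $l^{p-1}\equiv1\pmod n$. By Tregub's theorem $V(B)$ is birational to $V(A^l)$, and theorem \ref{motivic} applies.
\end{proof}

All three theorems are proved by studying automorphisms of permutation modules, and the algebraic ideas have classical sources. Automorphisms of $\Z\oplus\Z[G]$ with a prescribed entry go back to Swan \cite{Sw}. Their existence for $p$-groups, and its link with induction theorems, are in the spirit of Ullom \cite{Ul}. The determinant in section \ref{sec:volume} is of the kind used by Reidemeister and Franz for lens spaces (see \cite{Mi}). The comparison of the divisors contracted by a map and by its inverse is also basic to \cite{LS}.

\section{Preliminaries}

For a finite set $\E$ we write $\Z[\E]$ for the free abelian group on $\E$. Given a homomorphism $\theta:\Z\oplus\Z[\E]\to\Z\oplus\Z[\E']$, we call the integer describing its component $\Z\to\Z$ the \emph{corner} of $\theta$. Groups always act trivially on the summand $\Z$.

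\subsection{Severi-Brauer varieties and torsors}\label{sec:torsors}

Let $K/F$ be separable of degree $n$. Let $\Omega$ be the $\Gamma$-set of embeddings $K\to F_s$, and let $\Sigma\in\Z[\Omega]$ be the sum of its elements. The torus
$$T_K=R_{K/F}\G/\G$$
has cocharacter lattice $N=\Z[\Omega]/\Z\Sigma$. By Hilbert's theorem 90, the connecting map identifies $H^1(F,T_K)$ with $\Br(K/F)=\ker(\Br F\to\Br K)$. For $c\in\Br(K/F)$, let $X_c$ be the corresponding torsor.

The torus $T_K$ is the open orbit in the projective space $\mathbb{P}(K)$. The twist of $\mathbb{P}(K)$ by $X_c$ is the Severi-Brauer variety of dimension $n-1$ with class $c$, for a suitable sign convention which we fix. It contains $X_c$ as the complement of $n$ hyperplanes, which $\Gamma$ permutes as it permutes $\Omega$. Thus $X(A,K)=X_{[A]}$.

For $l\ge1$, the $l$'th power map of $T_K$ extends to $\mathbb{P}(K)$. For $l$ prime to $n$, twisting gives a morphism
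\begin{equation}\label{power}
V(A)\longrightarrow V(A^l),
\end{equation}
which over $F_s$ raises each coordinate to the $l$'th power.

\subsection{Monomial maps and intermediate fields}

\begin{Lem}\label{monomial}
Let $u$ be a $\Gamma$-endomorphism of $\Z[\Omega]$ with $u(\Sigma)=d\Sigma$, and suppose that $u$ induces an automorphism of $N$. Then for every $c\in\Br(K/F)$ there is a volume preserving isomorphism $X_c\cong X_{dc}$.
\end{Lem}
\begin{proof}
The map $u$ gives an endomorphism of the sequence
$$1\to\G\to R_{K/F}\G\to T_K\to1,$$
which is the $d$'th power on $\G$ and an automorphism on $T_K$. This automorphism therefore acts on $H^1(F,T_K)$ as multiplication by $d$. Pushing a torsor forward along an automorphism does not change the underlying variety. Over $F_s$ the resulting isomorphism is an automorphism of a split torus followed by a translation, so it preserves $\omega$ up to sign.
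\end{proof}

Call $l$ \emph{admissible} for $K/F$ if $X_c$ and $X_{lc}$ are birational for all $c\in\Br(K/F)$. The next lemma is Roquette's induction \cite{Roq}, stated for torsors.

\begin{Lem}\label{roquette}
Let $F\subset E\subset K$. Suppose that $l$ is admissible for $K/E$, and for $E(Y)/F(Y)$ for every geometrically integral $F$-variety $Y$. Then $l$ is admissible for $K/F$.
\end{Lem}
\begin{proof}
The torus $T_E$ is a subtorus of $T_K$, and the quotient is the Weil restriction of the torus attached to $K/E$. Hence $Y_c=X_c/T_E$ is the Weil restriction of the torsor attached to $c_E\in\Br(K/E)$. By the first hypothesis there is an $F$-isomorphism $F(Y_c)\cong F(Y_{lc})$. We use it to identify these fields.

The generic fiber of $X_c\to Y_c$ is a $T_E$-torsor whose pushforward to $T_K$ is $(X_c)_{F(Y_c)}$. Its Brauer class is therefore $c_{F(Y_c)}$. Likewise the generic fiber of $X_{lc}\to Y_{lc}$ has class $l\,c_{F(Y_c)}$. By the second hypothesis the two generic fibers are birational.
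\end{proof}

\subsection{Cyclotomic units}

Let $\zeta$ be a primitive complex $p$'th root of unity. Define $\eps:\Z[\zeta]\to\Z/p\Z$ by $\eps(\zeta)=1$. This map is invariant under $\Gal(\Q(\zeta)/\Q)=(\Z/p\Z)^*$.

\begin{Lem}\label{units}
If $H\subset(\Z/p\Z)^*$ has order $m$, then $\eps\big((\Z[\zeta]^*)^H\big)=\U(p,m)$.
\end{Lem}
\begin{proof}
Let $u$ be a unit of $k=\Q(\zeta)^H$. Then
$$\eps(u)^{(p-1)/m}\equiv N_{k/\Q}(u)=\pm1 \pmod p.$$
If $m$ is odd, then $k$ is totally imaginary and the norm is $1$. For either parity we get $\eps(u)^{(p-1)/m^*}=1$.

Conversely, represent a given element of $(\Z/p\Z)^*$ by an odd integer $a=2j+1>0$. As in \cite{Kr1}, consider
$$\zeta^{-j}+\zeta^{-j+1}+\cdots+\zeta^{j}.$$
This is a real unit with image $a$. The product of its conjugates under the group $\pm H/\{\pm1\}$, which has order $m^*$, is fixed by $H$ and has image $a^{m^*}$. The $m^*$'th powers are exactly the elements of $\U(p,m)$.
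\end{proof}

\section{Proof of the solvable extension theorem}\label{sec:solvable}

We first treat extensions without intermediate fields, and then apply lemma \ref{roquette}.

\begin{Prop}\label{primitive}
Let $K/F$ be separable of degree $n=p^r>1$, with $p$-solvable group $G$ and no intermediate fields. Let $e$ be a divisor of $p-1$ which is a multiple of $\gcd(\exp G,p-1)$. Then for all $l\in\U(n,e)$ and $c\in\Br(K/F)$, there is a volume preserving isomorphism $X_c\cong X_{lc}$.
\end{Prop}
\begin{proof}
Since $G$ acts primitively on $\Omega$, a minimal normal subgroup $M$ is transitive, and so has order divisible by $p$. By $p$-solvability $M$ is an elementary abelian $p$-group, and hence it acts regularly. We may thus identify $\Omega$ with $M$ and write $G=M\rtimes G_0$, with $G_0$ acting by automorphisms of $M$.

Put $S=\Z[M]/\Z\Sigma$. The augmentation $\epsilon$ of $\Z[M]$ induces a ring homomorphism $\epsilon_S:S\to\Z/n\Z$. We will construct a $G_0$-invariant unit $u\in S$ with $\epsilon_S(u)=l$.

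The maximal order of $S\otimes\Q$ is
$$O=\prod_W O_W,\qquad O_W\cong\Z[\zeta],$$
where $W$ runs over the subgroups of index $p$ in $M$ and $O_W$ is a quotient of $\Z[M/W]$. We have $nO\subset S$, because $|M|$ times the maximal order of $\Q[M]$ lies in $\Z[M]$.

The group $G_0$ permutes the factors. The stabilizer of $W$ acts on $O_W$ through a subgroup $H_W\subset(\Z/p\Z)^*$, whose order $m_W$ divides $e$. Then $m_W^*$ divides $e^*$, so $l$ reduces to an element of $\U(p,m_W)$. By lemma \ref{units} there is an $H_W$-invariant unit of $O_W$ with image $l$ under $\eps$. Choose one for a single $W$ in each $G_0$-orbit, and transport it by $G_0$. This gives a $G_0$-invariant unit $\eta\in O$ with
$$\eta\equiv l\pmod{\mathfrak P},$$
where $\mathfrak P$ is the product of the primes of $O$ above $p$.

Since $p\in\mathfrak P$, we have $\eta^{p^k}\equiv l^{p^k}\pmod{\mathfrak P^{k+1}}$ for all $k$. Take $k$ so large that $\mathfrak P^{k+1}\subset n^2O\subset nS$, and put $u=\eta^{p^k}$. Then $u\in S$, and $\epsilon_S(u)=l^{p^k}=l$ because $l^{p-1}\equiv1\pmod n$. As $O$ is integral over $S$ and $u$ is a unit of $O$, it is a unit of $S$.

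Lift $u$ to $\widetilde u\in\Z[M]$. For $g\in G_0$, the element $g(\widetilde u)-\widetilde u$ is a multiple of $\Sigma$ with augmentation zero, so it vanishes. Multiplication by $\widetilde u$ is therefore a $G$-endomorphism of $\Z[\Omega]$. It induces an automorphism of $N=S$, and it multiplies $\Sigma$ by $\epsilon(\widetilde u)\equiv l\pmod n$. Since $n$ kills $\Br(K/F)$, lemma \ref{monomial} gives the result.
\end{proof}

\begin{proof}[Proof of theorem \ref{solvable}]
Fix $e$ and an integer $l$ with $l^{(p-1)/e^*}\equiv1\pmod n$. We show that $l$ is admissible for every separable extension, of any field, whose degree divides $n$ and whose group $G$ is $p$-solvable with $\gcd(\exp G,p-1)$ dividing $e$. We use induction on the degree.

If there is no intermediate field, this is proposition \ref{primitive}. Otherwise choose $F\subsetneq E\subsetneq K$. The groups of $K/E$ and $E/F$ are subquotients of $G$. For $Y$ geometrically integral, the group of $E(Y)/F(Y)$ equals that of $E/F$. The induction hypothesis and lemma \ref{roquette} now apply.

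Finally, $X_{[A]}$ and $X_{l[A]}$ are dense open subvarieties of $V(A)$ and $V(A^l)$.
\end{proof}

\section{Proof of the volume form theorem}\label{sec:volume}

A birational map gives two decompositions of one Galois module, and its degree is the corner of the change of decomposition. We first find a congruence for such corners, and then show that volume preserving maps satisfy its hypothesis.

\subsection{A determinant}

\begin{Lem}\label{determinant}
Let $P$ be a group of order $p$, let $H\subset\operatorname{Aut}(P)$ have order $m$, and let $\pi:\Gamma_0\to P\rtimes H$ be a surjection of groups. Let $\E$ and $\E'$ be finite $\Gamma_0$-sets in which the image under $\pi$ of each stabilizer has order prime to $p$. Then the corner $d$ of any $\Gamma_0$-isomorphism
$$\theta:\Z\oplus\Z[\E]\to\Z\oplus\Z[\E']$$
reduces to an element of $\U(p,m)$.
\end{Lem}
\begin{proof}
Passing to invariants under $\ker\pi$ replaces each set by its set of $(\ker\pi)$-orbits, and does not change the corner. So we may assume $\Gamma_0=P\rtimes H$. Then $P$ acts freely on both sets, and every stabilizer is conjugate to a subgroup of $H$. In particular $\E$ is determined by the $H$-set $\E/P$, and similarly for $\E'$.

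Taking $P$-invariants in $\theta$ shows that $\E/P$ and $\E'/P$ have the same permutation character. As $H$ is cyclic, they are isomorphic $H$-sets. We may therefore assume $\E=\E'$. Let $\theta_0:\Z[\E]\to\Z[\E]$ be the diagonal block of $\theta$, and let $\delta\in\Z/p\Z$ be the determinant of the map which $\theta_0$ induces on $(\Z/p\Z)[\E/P]$. We compute $\delta$ in two ways.

Let $\nu\in\Z[P]$ be the sum of the elements of $P$. The quotient of $\Z\oplus\Z[\E]$ by its $P$-invariants is $\Z[\E]/\nu\Z[\E]$. This is a free module over $\Z[P]/(\nu)=\Z[\zeta]$, on which $H$ acts semilinearly. Here $\theta$ induces a linear automorphism commuting with $H$, so its determinant $u$ is an $H$-invariant unit. Reducing modulo $\zeta-1$ gives $\delta=\eps(u)$. Hence $\delta\in\U(p,m)$ by lemma \ref{units}.

On the $P$-coinvariants $\Z\oplus\Z[\E/P]$, the map $\theta$ induces an automorphism of determinant $\pm1$. The component $\Z\to\Z[\E]$ of $\theta$ takes values in $\nu\Z[\E]$, so on coinvariants it is divisible by $p$. Modulo $p$ the automorphism is thus block triangular, and $d\,\delta=\pm1$. Since $\U(p,m)$ has even order, it contains $-1$, and the lemma follows.
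\end{proof}

\subsection{Contracted divisors}

Keep the notation of theorem \ref{volume}, and let $\phi:V(A)\dashrightarrow V(B)$ be any birational map over $F$. Write $V$ and $V'$ for the two varieties over $F_s$, and identify their function fields with one field $\mathcal K$ by means of $\phi$. We regard prime divisors as valuations of $\mathcal K$.

Let $\E$ be the set of prime divisors of $V$ which are not divisors of $V'$. Let $\E'$ be the set of prime divisors of $V'$ which are not divisors of $V$. These are finite $\Gamma$-sets. We call a subgroup of $\Gamma$ \emph{intransitive} if it acts intransitively on the set $\Omega$ of embeddings of $K$.

\begin{Prop}\label{general}
If the stabilizer of every element of $\E\cup\E'$ is intransitive, then $B\cong A^l$ for some $l\in\U(p,m)$.
\end{Prop}
\begin{proof}
Let $\mathcal D$ be the set of valuations which are prime divisors on $V$ or on $V'$. Define the $\Gamma$-module $L$ by the exact sequence
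\begin{equation}\label{sequence}
1\to F_s^*\to\mathcal K^*\to\Z[\mathcal D]\to L\to0.
\end{equation}
Discarding $\E'$ gives a surjection $L\to\Pic V=\Z$. Its kernel is $\Z[\E']$, since a function without zeros or poles on $V$ is constant.

A hyperplane of $V$ has a multiplicity along each $v\in\mathcal D$, namely the value of $v$ on a local equation at the center of $v$. The resulting class $h\in L$ does not depend on the hyperplane. It is therefore $\Gamma$-invariant, and it maps to $1\in\Pic V$. Define $h'$ in the same way from $V'$. Then
$$L=\Z h'\oplus\Z[\E]=\Z h\oplus\Z[\E']$$
as $\Gamma$-modules. Let $d$ be the corner of this identification, that is, the image of $h'$ in $\Pic V$.

The sequence (\ref{sequence}) defines a connecting map $L^\Gamma\to H^2(\Gamma,F_s^*)=\Br F$. By functoriality it factors through the corresponding map on $\Pic V$, and also through the one on $\Pic V'$. These send the hyperplane classes to $[A]$ and $[B]$, up to a common sign. Evaluating on $h'$ gives $[B]=d[A]$.

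Now let $\Gamma_0\subset\Gamma$ be the preimage of $N_G(P)$. As $G\subset S_p$, we have $N_G(P)=P\rtimes H$ with $H\subset\operatorname{Aut}(P)$ of order $m$. A subgroup of $N_G(P)$ which is intransitive on $\Omega$ has order prime to $p$. So lemma \ref{determinant} applies, and $d\in\U(p,m)$.
\end{proof}

\subsection{Volume preserving maps}

\begin{proof}[Proof of theorem \ref{volume}]
For part 2, if $G$ is solvable then $G=P\rtimes\Z/m\Z$, and we use proposition \ref{primitive} with $e=m$. If $G=S_p$, we use lemma \ref{monomial} with $u=\pm1$.

For part 1, let $\phi$ be volume preserving. We verify the hypothesis of proposition \ref{general}. Let $X\subset V$ and $X'\subset V'$ be the complements of the coordinate hyperplanes.

For a valuation $v:\mathcal K^*\to\Z$ trivial on $F_s$, the numbers $v(x_i/x_j)$ define a cocharacter $t(v)\in N$. The map $t$ is $\Gamma$-equivariant, and $t(v)=0$ exactly when $v$ has a center on $X$. A subgroup which is transitive on $\Omega$ fixes no nonzero element of $N$. Consequently:
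\begin{quote}
$(*)$ If $v$ has no center on $X$, then its stabilizer is intransitive.
\end{quote}
In the same way, if $v$ has no center on $X'$, then its stabilizer is intransitive on the set $\Omega'$ of embeddings of $K'$.

We claim that a subgroup $\Delta\subset\Gamma$ which is intransitive on $\Omega'$ is also intransitive on $\Omega$. It preserves a proper nonempty subset $J\subset\Omega'$. Blow up the linear subspace of $V'$ cut out by the coordinates indexed by $J$, and let $w$ be the resulting divisor. Then $w$ is fixed by $\Delta$, and $\omega'$ has a pole along $w$. Since $\omega$ is proportional to $\omega'$ and is regular on $X$, the valuation $w$ has no center on $X$. The claim now follows from $(*)$.

It remains to show that no $v\in\E\cup\E'$ has a center on both $X$ and $X'$. By symmetry, suppose that $v\in\E$ does. Then $v$ is a divisor of $X$, and $\phi$ is a morphism to $X'$ near its generic point. The form $\phi^*\omega'=c\,\omega$ does not vanish there, so $\phi$ is \'etale at that point. But then the image of $v$ is a divisor of $X'$, contrary to $v\in\E$.
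\end{proof}

\section{Proof of the motivic theorem}\label{sec:motivic}

The obstruction just found arises because every contracted divisor is tied to the single field $K$. We now use many splitting fields at once to build automorphisms whose corners would otherwise be forbidden. In this section $A$ is a division algebra of degree $n=p^r>1$, and $p\ne\operatorname{char}F$.

\subsection{A family of splitting fields}

\begin{Lem}\label{splitting}
There is a finite Galois extension $L/F$ such that $L^H$ splits $A$ for every subgroup $H\subset\Gal(L/F)$ with cyclic Sylow $p$-subgroups.
\end{Lem}
\begin{proof}
For a finite Galois extension $L/F$, let $B_L$ be the set of $g\in\Gal(L/F)$ of $p$-power order such that $L^g$ does not split $A$. These finite sets form an inverse system under restriction.

Suppose that none is empty. An element of the inverse limit generates a procyclic pro-$p$ subgroup of $\Gamma$, whose fixed field $F'$ does not split $A$. By the Artin-Schreier theorem, $\Gamma$ has no element of odd order greater than $1$, so this subgroup is trivial or isomorphic to $\Z_p$. Then $\Br(F')[p]=H^2(F',\mu_p)=0$, a contradiction.

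Choose $L$ with $B_L$ empty. If $g$ generates a Sylow $p$-subgroup of $H$, then $L^g$ splits $A$ and $[L^g:L^H]$ is prime to $p$. Hence $L^H$ splits $A$.
\end{proof}

Fix such an $L$ and put $\mathcal G=\Gal(L/F)$. Call a finite $\mathcal G$-set \emph{good} if all its stabilizers have cyclic Sylow $p$-subgroups. The next lemma is a variant of Solomon's induction theorem, and we follow the usual proof \cite[Chapter 8]{Is}.

\begin{Lem}\label{solomon}
There are good $\mathcal G$-sets $Z_+$ and $Z_-$ and an integer $k\ge0$ such that
$$\Q[Z_+]\cong\Q^{p^k}\oplus\Q[Z_-]$$
as representations of $\mathcal G$.
\end{Lem}
\begin{proof}
Let $R$ be the group of integer valued functions on $\mathcal G$ generated by the characters of good sets. It is closed under multiplication, since a product of good sets is good.

Fix $g\in\mathcal G$ and a prime $q\ne p$. Let $C$ be the subgroup generated by the prime-to-$q$ part of $g$, and let $N(C)$ be its normalizer. Let $H\subset N(C)$ be the preimage of a Sylow $q$-subgroup of $N(C)/C$. Then $\mathcal G/H$ is good. The subgroup $C$ consists of all elements of $H$ of order prime to $q$. Hence the fixed set of $C$ in $\mathcal G/H$ is $N(C)/H$, whose cardinality is prime to $q$. The element $g$ acts on this set with $q$-power order. So the number of fixed points of $g$ on $\mathcal G/H$ is prime to $q$.

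It follows that for each $g$ there is $f_g\in R$ whose value at $g$ is a power $p^{k_g}$. The function $\prod_g(p^{k_g}-f_g)$ vanishes identically. Expanding it shows that the constant function $p^k$ lies in $R$, where $k=\sum k_g$.
\end{proof}

Let $Z$ be the good $\mathcal G$-set
$$Z=Z_+\sqcup Z_-\sqcup\mathcal G\sqcup\mathcal G.$$
We use the same letter for the associated finite \'etale $F$-scheme. By lemma \ref{splitting}, all its residue fields split $A$. In particular every orbit in $Z$ has cardinality divisible by $n$.

\subsection{Automorphisms with prescribed corner}

\begin{Prop}\label{corner}
If $a^{p-1}\equiv1\pmod n$, then $\Z\oplus\Z[Z]$ has a $\mathcal G$-automorphism whose corner is congruent to $a$ modulo $n$.
\end{Prop}
\begin{proof}
The ring $\Lambda=\End_{\mathcal G}(\Z\oplus\Z[Z])$ is an order in a semisimple algebra $\prod_jM_{k_j}(D_j)$. The factors correspond to the irreducible rational representations $S_j$ of $\mathcal G$. Every $k_j$ is at least $2$, because $Z$ contains two copies of $\mathcal G$. For a prime $q$, write $\Lambda_q=\Lambda\otimes\Z_q$.

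Let $\lambda\in\Z_p^*$ be the $(p-1)$'st root of unity congruent to $a$ modulo $n$. Define $\theta_p\in\Lambda_p^*$ to be multiplication by
$$\lambda\ \text{ on }\Z_p,\qquad\lambda^{-1}\ \text{ on }\Z_p[Z_+],\qquad\lambda\ \text{ on }\Z_p[Z_-],$$
and the identity on the remaining summands.

Let $b$, $b_+$ and $b_-$ be the multiplicities of $S_j$ in $\Q$, $\Q[Z_+]$ and $\Q[Z_-]$. The reduced norm of $\theta_p$ in the $j$'th factor is a power of $\lambda^{b-b_++b_-}$. By lemma \ref{solomon}, the exponent $b-b_++b_-$ equals $b(1-p^k)$, which is divisible by $p-1$. So $\theta_p$ has reduced norm $1$ in every factor.

We now use the strong approximation theorem \cite[Theorem 7.12]{PR}: if a simply connected semisimple group over $\Q$ has no $\Q$-simple factor with compact real points, then its rational points are dense in its finite adelic points. This applies to the group of elements of reduced norm $1$ in $\prod_jM_{k_j}(D_j)$, since all $k_j\ge2$. We obtain a rational element $\theta$ which lies in $\Lambda_q^*$ for every $q$ and is congruent to $\theta_p$ modulo $n\Lambda_p$. Then $\theta\in\Lambda^*$, and its corner is congruent to $a$.
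\end{proof}

\subsection{The isomorphism of motives}

\begin{proof}[Proof of theorem \ref{motivic}]
The field $F$ is infinite, and $V(A^l)$ becomes a projective space over each residue field of $Z$. Choosing a general point over each of these fields embeds $Z$ in $V(A^l)$.

Now let $l\ge1$ satisfy $l^{p-1}\equiv1\pmod n$, and put $V=V(A)$ and $V'=V(A^l)$. By the blow-up formula \cite{Ma}, the motives of the two blow-ups are
$$M=M(V)\oplus\bigoplus_{i=1}^{n-2}M(Z)(i),\qquad M'=M(V')\oplus\bigoplus_{i=1}^{n-2}M(Z)(i).$$
Over $F_s$ these are sums of Tate motives, so a morphism between them over $F_s$ is the same thing as a graded homomorphism of Chow groups. For both motives, the Chow group in codimension $i$ is $\Z\oplus\Z[Z]$ when $1\le i\le n-2$, and is $\Z$ when $i=0$ or $i=n-1$. The summand $\Z$ is generated by the $i$'th power of the hyperplane class.

We claim that a $\Gamma$-equivariant graded homomorphism
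$$(\theta_i):\CH^*(M'_{F_s})\to\CH^*(M_{F_s})$$
comes from a morphism over $F$, provided that the corner of $\theta_i$ is congruent to $l^i$ modulo $n$ for every $i$. The blocks involving $Z$ are invariant cycle classes on $V\times Z$, $V'\times Z$ and $Z\times Z$. These schemes are disjoint unions of projective spaces over finite separable extensions of $F$. Their Chow groups therefore map isomorphically onto the invariants of their Chow groups over $F_s$.

The remaining block is the list of corners. The list $(l^i)_i$ is realized by the graph of the morphism (\ref{power}). Any list of multiples of $n$ is realized by a transfer from a separable maximal subfield of $A$, which has degree $n$ and splits both $V$ and $V'$. This proves the claim.

For $1\le i\le n-2$, use proposition \ref{corner} to choose an automorphism $\theta_i$ with corner congruent to $l^i$. Put $\theta_0=\theta_{n-1}=1$. This is allowed because $p-1$ divides $n-1$, so that $l^{n-1}\equiv1\pmod n$. The claim gives a morphism $f$ over $F$ which induces $(\theta_i)$.

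Every equivariant composite $\Z\to\Z[Z]\to\Z$ is divisible by $n$, since all orbits in $Z$ have cardinality divisible by $n$. Thus corners are multiplicative modulo $n$, and the corner of $\theta_i^{-1}$ is congruent to $l^{-i}$. Apply the claim with $V$ and $V'$ exchanged, and with $l$ replaced by a positive inverse of $l$ modulo $n$. This gives a morphism $g$ over $F$ which induces $(\theta_i^{-1})$.

The endomorphisms $fg-1$ and $gf-1$ vanish over $F_s$. Their blocks involving $Z$ vanish already over $F$, by the injectivity noted above. So each is an endomorphism of $M(V)$ or of $M(V')$ which vanishes over $F_s$. Such an endomorphism is nilpotent, by the Rost nilpotence theorem for projective homogeneous varieties \cite[Theorem 8.2]{CGM}. Hence $fg$ and $gf$ are invertible, and $f$ is an isomorphism.
\end{proof}

\begin{thebibliography}{CGM}

\bibitem[Am]{Am} S.~A. Amitsur, \emph{Generic splitting fields of central simple algebras}, Ann. of Math. 62 (1955), 8--43.

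\bibitem[BV]{BV} P. Belmans and M. Van den Bergh, \emph{Division algebras of degree 5 are cyclic}, arXiv:2612.05994.

\bibitem[CGM]{CGM} V. Chernousov, S. Gille and A. Merkurjev, \emph{Motivic decomposition of isotropic projective homogeneous varieties}, Duke Math. J. 126 (2005), 137--159.

\bibitem[CK]{CK} A. Corti and A.-S. Kaloghiros, \emph{The Sarkisov program for Mori fibred Calabi-Yau pairs}, Algebr. Geom. 3 (2016), 370--384.

\bibitem[Fl]{Fl} M. Florence, \emph{G\'eom\'etrie birationnelle \'equivariante des grassmanniennes}, arXiv:1001.4602.

\bibitem[Is]{Is} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[Ka]{Ka} N. Karpenko, \emph{Criteria of motivic equivalence for quadratic forms and central simple algebras}, Math. Ann. 317 (2000), 585--611.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Birational equivalence of Severi-Brauer varieties}, arXiv:2505.24720.

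\bibitem[Kr1]{Kr1} D. Krashen, \emph{Severi-Brauer varieties of semidirect product algebras}, Doc. Math. 8 (2003), 527--546.

\bibitem[Kr2]{Kr2} D. Krashen, \emph{Birational maps between generalized Severi-Brauer varieties}, J. Pure Appl. Algebra 212 (2008), 689--703.

\bibitem[LS]{LS} H.-Y. Lin and E. Shinder, \emph{Motivic invariants of birational maps}, Ann. of Math. 199 (2024), 445--478.

\bibitem[Ma]{Ma} Yu.~I. Manin, \emph{Correspondences, motifs and monoidal transformations}, Mat. Sb. 77 (1968), 475--507.

\bibitem[Mi]{Mi} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Roq]{Roq} P. Roquette, \emph{Isomorphisms of generic splitting fields of simple algebras}, J. Reine Angew. Math. 214/215 (1964), 207--226.

\bibitem[Sw]{Sw} R.~G. Swan, \emph{Periodic resolutions for finite groups}, Ann. of Math. 72 (1960), 267--291.

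\bibitem[Tr]{Tr} S.~L. Tregub, \emph{On the birational equivalence of Brauer-Severi varieties}, Uspekhi Mat. Nauk 46 (1991), no.~6, 217--218.

\bibitem[Ul]{Ul} S. Ullom, \emph{Nontrivial lower bounds for class groups of integral group rings}, Illinois J. Math. 20 (1976), 361--371.

\end{thebibliography}

\end{document}
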